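# General Bicompleteness Theorems for Team Logics with the Dual Negation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A formula and its dual negation define a pair of team properties. Anttila proved that bilateral state-based modal logic (BSML) and its extension with the global disjunction define exactly the ground-incompatible pairs of the properties they can express. We prove such a bicompleteness theorem for every extension of BSML, by any atoms and connectives, that satisfies one condition on the empty team, which we call regularity. We determine all the incompatibility notions that arise, compute the notion for arbitrary atoms, and show that the theorem fails without regularity. For logics with the empty team property a further invariant appears, and this can be any normal modal logic. We also list the incompatibility notions of all propositional logics with the global disjunction, and we solve Anttila's open problem on a variant of Hawke and Steinert-Threlkeld's logic.

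## 1 Introduction

### 1.1 Burgess' Theorem and Bicompleteness

In independence-friendly logic and dependence logic, the models of a sentence do not determine the models of its dual negation. Burgess [6] showed, for Henkin sentences, that only disjointness constrains them. If $\phi$ and $\psi$ have no common model, then some $\theta$ satisfies $\theta\equiv\phi$ and $\neg\theta\equiv\psi$. Dechesne [7] transferred this to independence-friendly logic, and Kontinen and Väänänen [10] extended it to open formulas.

Anttila [3] calls a logic *bicomplete* for a class of pairs if these are exactly the pairs $(\|\theta\|,\|\neg\theta\|)$ it defines. His main theorem concerns Aloni's BSML [1] and its extension $\mathrm{BSML}^\sqcup$ with the global, or inquisitive, disjunction, written $\sqcup$ here. Modulo expressive power, both are bicomplete for *ground-incompatible* pairs, in which no team of the first property meets a team of the second. He also treats several propositional logics, one at a time, and finds that they need different incompatibility notions. He leaves open the case of a variant of Hawke and Steinert-Threlkeld's logic [9], in which a nonempty team can support a contradiction.

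### 1.2 From Particular Logics to Arbitrary Extensions

We ask which pairs an arbitrary logic with the dual connectives defines. Say that teams $s$ and $t$ *can disagree* in a logic if some formula is supported by $s$ and has its negation supported by $t$. Our main result, Theorem 2.9, is the following.

> In every regular extension of BSML, two formulas $\phi,\psi$ have a $\theta$ with $\theta\equiv\phi$ and $\neg\theta\equiv\psi$ if and only if each team supporting $\phi$ can disagree with each team supporting $\psi$.

Regularity holds for BSML. It is automatic for every extension closed under $\sqcup$, or merely under the emptiness operator $\oslash$ of [2]. Formulas need not be incompatible with their negations in any sense. Anttila's theorem is the case in which only classically separated teams can disagree. Table 1 shows the other results.

| Logics | Outcome | Result |
|---|---|---|
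| All extensions of $\mathrm{BSML}^\sqcup$ | Classified by their disagreement relations | 2.11 |
| $\mathrm{BSML}^\oslash$ or $\mathrm{BSML}^\sqcup$ with arbitrary atoms | An explicit notion, given by team sizes and branching | 2.14 |
| Irregular extensions of BSML | Continuum many have the same expressive power and disagreement relation | 2.15 |
| Empty team property, with ground-incompatibility or $\sqcup$ | One more invariant, a normal modal logic | 2.17 |
| All propositional logics with $\sqcup$ | A countable list of notions | 3.1 |
| The variant of Hawke and Steinert-Threlkeld's logic | Two conditions on teams of size at most one | 3.3 |

*Table 1. Summary of results.*

### 1.3 Remarks on Earlier Work

Lemma 2.8 isolates the construction of Burgess [6], as used in [3, 10]. Regularity strengthens the conclusion of a lemma in [3, Section 2.3], and the formula $\Omega$ below is the $\theta_0$ of that section. Algebras of pairs of team properties were studied by Mann [11]. Theorem 2.17 is analogous to the representations of Nelson algebras and N4-lattices by pairs whose joins lie in a filter [13, 12]. Its proof uses a standard two-point approximation argument for lattices (compare [4]).

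## 2 Burgess Theorems for Modal Team Logics

In this section, we define logics abstractly (Section 2.1), introduce disagreement and regularity (Section 2.2), and prove the main theorem (Section 2.3). We then treat atoms (Section 2.4), irregular logics (Section 2.5), and logics with the empty team property (Section 2.6).

### 2.1 Preliminaries

Fix a countably infinite set $\mathsf{Prop}$ of variables. A *team* is a set of worlds of a Kripke model $(W,R,V)$. Teams on different models can be regarded as teams on the disjoint union. The letters $\alpha,\beta$ range over *classical* formulas, those of basic modal logic [5]. We also consider the *propositional setting*, in which worlds are valuations in $2^{\mathsf{Prop}}$ and everything concerning $\Diamond$ is omitted.

A *level* is a pair $\ell=(\mathsf X,k)$ with $\mathsf X\subseteq\mathsf{Prop}$ finite and $k\in\mathbb N$. The *$\ell$-type* of a world is its class under agreement on classical formulas over $\mathsf X$ of modal depth at most $k$. The set $T_\ell$ of these types is finite, and each type $\tau$ is defined by a Hintikka formula $\chi_\tau$. Let $[s]_\ell$ be the set of $\ell$-types of the worlds in $s$.

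A *property of level $\ell$* is a class of teams in which membership depends only on $[s]_\ell$. A *property* is a property of some level, that is, a class invariant under bounded bisimulation. Any finitely many properties have a common level.

Call $s$ and $t$ *equivalent* if $[s]_\ell=[t]_\ell$ for all $\ell$, and let $\mathcal T$ be the set of equivalence classes. The properties form a basis of clopen sets for a topology on $\mathcal T$.

**Fact 2.1.** *The space $\mathcal T$, and hence every property, is compact.*

*Proof.* Fix a cofinal chain of levels $\ell_n$. Then $\mathcal T$ embeds in the inverse limit of the finite sets $\wp(T_{\ell_n})$. Let $(a_n)$ belong to this limit. Each member of an $a_n$ extends to a coherent sequence of types, one from each $a_m$. By classical compactness, some world realizes this sequence. These worlds together form a team $s$ with $[s]_{\ell_n}=a_n$ for all $n$, so the embedding is onto. ∎

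Put $P\otimes Q:=\{s\cup t\mid s\in P,\ t\in Q\}$, and write $\mathbf 0$ for the empty property. In the place of a property, $\alpha$ denotes the class of teams all of whose worlds satisfy $\alpha$. Thus $\bot=\{\emptyset\}$, $P\otimes\bot=P$, and $\alpha\otimes\beta=\alpha\vee\beta$.

We identify a formula with the pair $(P,Q)$, where $P$ consists of the teams that support it and $Q$ of those that support its negation. In the place of a formula, $\alpha$ is therefore the pair $(\alpha,\neg\alpha)$. The nonemptiness atom is $\mathrm{NE}:=(\{s\mid s\ne\emptyset\},\bot)$.

**Definition 2.2 (Connectives).** For $\phi=(P,Q)$ and $\psi=(P',Q')$, let

$$\neg\phi:=(Q,P),\qquad \phi\wedge\psi:=(P\cap P',\,Q\otimes Q'),\qquad \phi\vee\psi:=(P\otimes P',\,Q\cap Q'),$$

$$\phi\sqcup\psi:=(P\cup P',\,Q\cap Q'),\qquad \oslash\phi:=\phi\sqcup\bot=(P\cup\{\emptyset\},\,Q).$$

The first component of $\Diamond\phi$ contains $s$ iff for each $w\in s$ some nonempty subteam of $R[w]$ is in $P$. The second contains $s$ iff $R[w]\in Q$ for each $w\in s$.

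These are the clauses of [2, 3]. Both components of $\Diamond\phi$ are definable by classical formulas.

A *substitution* $\sigma$ sends variables to classical formulas. Let $s^\sigma$ be the team $s$ with each $p$ reinterpreted as $\sigma(p)$, and put $\sigma P:=\{s\mid s^\sigma\in P\}$. Substitutions act on pairs componentwise.

**Definition 2.3 (Logics).** A *logic* is a set $L$ of pairs of properties that contains the classical formulas and is closed under $\neg,\wedge,\vee,\Diamond$ and substitutions. Its *expressive power* is $L^+:=\{P\mid (P,Q)\in L\text{ for some }Q\}$. It *extends BSML* if $\mathrm{NE}\in L$. It has the *empty team property* if $\emptyset\in P$ for all $P\in L^+$.

An *atom* is a pair of properties of some level $(\mathsf X,0)$. For a set $\mathcal A$ of atoms, $\mathrm{BSML}(\mathcal A)$ is the least logic containing $\mathrm{NE}$ and $\mathcal A$. The logics $\mathrm{BSML}^\oslash(\mathcal A)$ and $\mathrm{BSML}^\sqcup(\mathcal A)$ are in addition closed under the indicated connective. Taking $\mathcal A=\emptyset$ gives the three logics of [2]. We use the fact that $\mathrm{BSML}^\sqcup$ expresses every property [2], as does its propositional fragment in the propositional setting [14].

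Two classical formulas are attached to a property $P$ of level $\ell$. Its *ground* $\mathrm{gr}\,P$ is the disjunction of the $\chi_\tau$ with $\tau\in[s]_\ell$ for some $s\in P$. The formula $\mathrm{sg}\,P$ is true at $w$ iff $\{w\}\in P$.

A world satisfies $\mathrm{gr}\,P$ iff it belongs to a team in $P$, possibly after passing to a disjoint union. So $(P,Q)$ is ground-incompatible iff $\mathrm{gr}\,P\wedge\mathrm{gr}\,Q$ is unsatisfiable.

### 2.2 Disagreement and Regularity

A logic $L$ is *bicomplete* for a class $\mathscr P$ of pairs if $L=\mathscr P$. It is *relatively bicomplete* for $\mathscr P$ if $L=\mathscr P\cap(L^+\times L^+)$. The latter is "bicomplete modulo expressive power" in [3]. The definition there is made for each finite set of variables. This makes no difference, since superfluous variables can be replaced by $\bot$.

**Definition 2.4 (Disagreement).** The *disagreement relation* of $L$ is
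$$D_L:=\bigcup\{P\times Q\mid (P,Q)\in L\}.$$
For any $D\subseteq\mathcal T^2$, a pair $(P,Q)$ is *$D$-incompatible* if $P\times Q\subseteq D$.

The relation $D=D_L$ is open in $\mathcal T^2$. The closure conditions on $L$ also give it the following properties.

- **(D1)** $D$ is symmetric.
- **(D2)** If $s\in\alpha$ and $t\in\neg\alpha$, then $(s,t)\in D$.
- **(D3)** If $(s,t),(s',t)\in D$, then $(s\cup s',t)\in D$.
- **(D4)** If $(s^\sigma,t^\sigma)\in D$, then $(s,t)\in D$.
- **(D5)** If $\emptyset\ne s\subseteq R[w]$ and $(s,R[v])\in D$, then $(\{w\},\{v\})\in D$.

**Definition 2.5 (Regularity).** A logic $L$ is *regular* if for each $(P,Q)\in L$ there is $(P,Q')\in L$ with $Q\cup\{\emptyset\}\subseteq Q'$. It is *weakly regular* if this holds with only $\emptyset\in Q'$ required.

**Lemma 2.6.** *A logic $L$ is regular in each of the following cases.*

1. *$L$ is closed under $\oslash$. This includes logics closed under $\sqcup$ and logics with the empty team property.*
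2. *$L$ is weakly regular and all its pairs are ground-incompatible. In this case $(P,\neg\mathrm{gr}\,P)\in L$ for all $P\in L^+$.*
3. *$L=\mathrm{BSML}(\mathcal A)$, where both components of each atom in $\mathcal A$ contain $\emptyset$.*

*Proof.* (1) We have $\neg{\oslash}\neg(P,Q)=(P,Q\cup\{\emptyset\})$.

(2) Given $(P,Q)\in L$, take $(P,Q')\in L$ with $\emptyset\in Q'$. Both $Q$ and $Q'$ are contained in $\neg\mathrm{gr}\,P$. Hence $(P,Q')\wedge\mathrm{gr}\,P=(P,\neg\mathrm{gr}\,P)$, and this pair is as required.

(3) We build $\phi^-$ and $\phi^+$ by induction on $\phi$. The pair $\phi^-$ keeps the first component of $\phi$ and enlarges the second so that it contains $\emptyset$. The pair $\phi^+$ does the reverse. For classical formulas, instances of atoms and formulas $\Diamond\psi$, both can be $\phi$ itself. Put $\mathrm{NE}^-:=\mathrm{NE}$, $\mathrm{NE}^+:=\top$ and $(\neg\phi)^\pm:=\neg(\phi^\mp)$, and let both operations commute with $\wedge$ and $\vee$. ∎

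**Lemma 2.7.** *Let $\Omega:=(\bot,\bot)$, and suppose $L$ lacks the empty team property. If $L$ is modal, or is closed under $\oslash$, then $\Omega\in L$. In particular, every extension of BSML contains $\Omega$.*

*Proof.* Take $(P,Q)\in L$ with $\emptyset\notin P$, and let $\phi:=(P,Q)\wedge\bot$. Its first component is $\mathbf 0$, so $\phi\wedge\neg\phi=(\mathbf 0,\mathbf 0)$. Finally, $\Omega=\Diamond(\mathbf 0,\mathbf 0)={\oslash}\neg{\oslash}(\mathbf 0,\mathbf 0)$. ∎

**Lemma 2.8 (Cutting).** *If $(P_0,Q_0)$, $(P_1,\bot)$ and $(Q_1,\bot)$ belong to $L$, so does $(P_0\cap P_1,\,Q_0\cap Q_1)$.*

*Proof.* This pair is $((P_0,Q_0)\wedge(P_1,\bot))\vee\neg(Q_1,\bot)$. ∎

### 2.3 The Theorems

**Theorem 2.9 (General Burgess theorem).** *Let $L$ be a regular modal or propositional logic containing $\Omega$, for instance any regular extension of BSML. Then $L$ is relatively bicomplete for $D_L$-incompatible pairs.*

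*Conversely, suppose that $L^+$ is closed under $P\mapsto P\cup\{\emptyset\}$. If $L$ is relatively bicomplete for $D$-incompatible pairs for some relation $D$, then $L$ is regular.*

*Proof.* Every pair in $L$ is $D_L$-incompatible. Let $P,Q\in L^+$ with $P\times Q\subseteq D_L$.

We first find $(P_0,Q_0)\in L$ with $P\subseteq P_0$ and $Q\subseteq Q_0$. If $P$ or $Q$ is empty, then $\bot$ or $\top$ will do. Otherwise, for $s\in P$ and $t\in Q$, choose $\theta_{s,t}\in L$ with $s$ in its first component and $t$ in its second. Applying regularity to each side in turn, we may assume that both components contain $\emptyset$. Note that $A\cup B\subseteq A\otimes B$ whenever $\emptyset\in A\cap B$.

Fix $t$. By compactness, the first components of finitely many $\theta_{s_i,t}$ cover $P$. Let $\theta_t:=\bigvee_i\theta_{s_i,t}$. Its first component includes $P$, and its second contains $t$ and $\emptyset$. By compactness again, the second components of finitely many $\theta_{t_j}$ cover $Q$. Then $(P_0,Q_0):=\bigwedge_j\theta_{t_j}$ is as required.

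Next take $(P,Q')\in L$ with $\emptyset\in Q'$. Then $(P,Q')\vee\Omega=(P,\bot)$ is in $L$, and likewise $(Q,\bot)$. Lemma 2.8 gives $(P,Q)\in L$.

For the converse, $(\top,\bot)\in L$ shows that $(s,\emptyset)\in D$ for every $s$. So if $(P,Q)\in L$, then $(P,Q\cup\{\emptyset\})$ is $D$-incompatible and belongs to $L$. ∎

We can now say exactly which extensions of BSML satisfy Anttila's theorem.

**Corollary 2.10 (Ground-incompatibility).** *An extension of BSML is relatively bicomplete for ground-incompatible pairs iff it is weakly regular and all its pairs are ground-incompatible.*

*Proof.* Weak regularity is necessary because $(P,\bot)$ is always ground-incompatible. Conversely, the two conditions give regularity by Lemma 2.6(2). A ground-incompatible pair $(P,Q)$ is $D_L$-incompatible by (D2) with $\alpha=\mathrm{gr}\,P$. Now apply Theorem 2.9. ∎

This covers BSML, $\mathrm{BSML}^\sqcup$ and $\mathrm{BSML}^\oslash$, whose pairs are ground-incompatible [2]. The next theorem identifies all the relations that can occur in Theorem 2.9.

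**Theorem 2.11 (Classification).** *The map $L\mapsto D_L$ is an inclusion-preserving bijection from the logics that contain $\mathrm{NE}$ and are closed under $\sqcup$ onto the open relations on $\mathcal T$ satisfying (D1)–(D5). Its inverse sends $D$ to the set $L_D$ of all $D$-incompatible pairs.*

*Proof.* Such a logic is regular and expresses every property, so $L=L_{D_L}$ by Theorem 2.9.

Now let $D$ be open and satisfy (D1)–(D5). By (D2), $L_D$ contains the classical formulas and $\mathrm{NE}$. It is clearly closed under $\sqcup$. By (D1), (D3) and (D4), it is closed under $\neg$, $\vee$, $\wedge$ and substitutions.

Let $\phi\in L_D$ and write $\Diamond\phi=(\alpha,\beta)$. By (D5), $D$ includes the set $K$ of all $(\{w\},\{v\})$ with $w\vDash\alpha$ and $v\vDash\beta$. This set is closed in $\mathcal T^2$, because a team is equivalent to a singleton iff it has exactly one type at every level. By compactness, there is a level $\ell$ such that $D$ contains every pair of teams with the same $\ell$-types as some member of $K$.

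Split nonempty teams $s\in\alpha$ and $t\in\beta$ according to $\ell$-type. Each piece of $s$ is $D$-related to each piece of $t$, so $(s,t)\in D$ by (D1) and (D3). Empty teams are handled by (D2). Thus $\Diamond\phi\in L_D$, and $L_D$ is a logic.

Since $D$ is open, it is a union of products of properties. Hence $D_{L_D}=D$. ∎

### 2.4 Extensions by Atoms

For extensions by atoms, the disagreement relation can be computed by counting.

**Definition 2.12 (Profiles).** The *profile* of two intersecting finite sets is $\pi(s,t):=(|s|,|t|,|s\cup t|)$. The possible profiles form the set
$$\Pi:=\{(m,n,u)\mid 1\le m\le u,\ \ 1\le n\le u,\ \ u<m+n\},$$
ordered componentwise. A *profile set* is an upward closed subset of $\Pi$ that is invariant under exchanging $m$ and $n$.

The profile does not increase when we pass to intersecting subsets of $s$ and $t$, or to their images under a map.

**Lemma 2.13.** *Let $L$ be a propositional logic, and let $U_L$ be the set of profiles of the intersecting finite teams $s,t$ with $(s,t)\in D_L$. Then $U_L$ is a profile set. Moreover, intersecting finite teams satisfy $(s,t)\in D_L$ iff $\pi(s,t)\in U_L$.*

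*Proof.* We begin with an observation about finite teams.

$(*)$ If $(s,t)\in D_L$ and $f:s'\cup t'\to s\cup t$ satisfies $f[s']=s$ and $f[t']=t$, then $(s',t')\in D_L$.

To see this, choose for each $p$ a classical $\sigma(p)$ that is true at $w\in s'\cup t'$ iff $f(w)\vDash p$, and apply (D4).

Pairs with equal profiles are related by a bijection, so $(*)$ gives the last claim. Symmetry follows from (D1). For upward closure, let $(s,t)\in D_L$ have profile $(m,n,u)$. Take $w\in s\cap t$ and $v\notin s\cup t$. We can make three moves.

(a) We have $(m+1,n,u+1)\in U_L$. Apply $(*)$ to $(s\cup\{v\},t)$, sending $v$ to $w$ and fixing the other worlds.

(b) If $u+1<m+n$, then $(m,n,u+1)\in U_L$. Apply $(*)$ in the same way to $(s,(t\setminus\{w\})\cup\{v\})$. These teams intersect because $|s\cap t|\ge2$.

(c) If $m<u$, then $(m+1,n,u)\in U_L$. Take $v'\in t\setminus s$. The pair $((s\setminus\{w\})\cup\{v'\},t)$ has profile $(m,n,u)$, so it lies in $D_L$. By (D3), so does $(s\cup\{v'\},t)$.

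Let $(m',n',u')\in\Pi$ be strictly above $(m,n,u)$. If $m<m'$, use (c) when $m<u$. Use (a) when $m=u$, in which case $u<m'\le u'$. If $n<n'$, argue symmetrically. Otherwise use (b). Each move goes up without passing $(m',n',u')$, so finitely many moves reach it. ∎

For a set $\mathcal A$ of atoms, let $U(\mathcal A)$ be the least profile set containing $\pi(s,t)$ whenever $(P,Q)\in\mathcal A$ has level $(\mathsf X,0)$ and $s,t\subseteq2^{\mathsf X}$ are intersecting members of $P$ and $Q$, respectively.

For a profile set $U$, let $d$ be the least third coordinate of a member of $U$. If $U\neq\emptyset$, then $(d,d,d)\in U$. A world is *$U$-branching* if some world reachable from it in zero or more steps has at least $d$ successors. If $U=\emptyset$, no world is $U$-branching.

A modal pair $(P,Q)$ is *$U$-incompatible* if the following holds for all intersecting teams $s\in P$ and $t\in Q$ on a finite model:
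$$\pi(s,t)\in U,\quad\text{or every world in } s\cap t \text{ is } U\text{-branching}.$$

**Theorem 2.14 (Bicompleteness for arbitrary atoms).** *Let $U=U(\mathcal A)$. Then $\mathrm{BSML}^\sqcup(\mathcal A)$ is bicomplete, and $\mathrm{BSML}^\oslash(\mathcal A)$ is relatively bicomplete, for $U$-incompatible pairs. So is $\mathrm{BSML}(\mathcal A)$, relatively, if both components of each atom contain $\emptyset$.*

*Proof.* Let $L$ be one of these logics. We first show that its pairs are $U$-incompatible.

The condition is vacuous for classical formulas and $\mathrm{NE}$. It holds for the atoms, since sending worlds to their valuations does not increase profiles. It is preserved by $\neg$, $\sqcup$ and $\oslash$. It is preserved by substitutions because these leave the frame unchanged.

For $\vee$, and hence for $\wedge$, write $s=s_1\cup s_2$ according to the disjuncts. If some $s_i$ meets $t$ with $\pi(s_i,t)\in U$, then $\pi(s,t)\in U$. Otherwise all worlds in $s_1\cap t$ and in $s_2\cap t$ are $U$-branching.

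For $\Diamond(P,Q)$, let $w\in s\cap t$. Then $R[w]\in Q$, and some nonempty $s'\subseteq R[w]$ is in $P$. Either $\pi(s',R[w])\in U$, so that $|R[w]|\ge d$, or the worlds of $s'$ are $U$-branching. In both cases $w$ is $U$-branching.

By Lemma 2.6 and Theorem 2.9, it remains to show that a $U$-incompatible pair $(P,Q)$ is $D_L$-incompatible. Let it have level $(\mathsf X,k)$, and write $T_j$ for $T_{(\mathsf X,j)}$.

Call $(a,b)$, with $a,b\subseteq T_j$, *witnessed* if some pair in $L$ contains all teams with type set $a$ in its first component and all teams with type set $b$ in its second. Disjoint sets are witnessed by classical formulas. Using $\vee$ and $\wedge$, witnessed pairs are closed under unions in either coordinate, the other being fixed.

Intersecting sets with $\pi(a,b)\in U$ are also witnessed. Indeed, let $L_0$ be the least propositional logic containing $\mathcal A$. Its pairs, read as atoms, belong to $L$. Choose an injection $e:T_j\to2^{\mathsf{Prop}}$. By Lemma 2.13, $U\subseteq U_{L_0}$, and so $(e[a],e[b])\in D_{L_0}$. In a pair of $L_0$ showing this, substitute $\bigvee\{\chi_\tau\mid e(\tau)\vDash p\}$ for each $p$.

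Now form a finite model $M$ with worlds $(j,\tau)$, for $j\le k$ and $\tau\in T_j$. The valuation at $(j,\tau)$ is given on $\mathsf X$ by $\tau$. For $j\ge1$, let $c(\tau)\subseteq T_{j-1}$ be the set of types of the successors of a world of type $\tau$. The successors of $(j,\tau)$ are the $(j-1,\rho)$ with $\rho\in c(\tau)$, and $(0,\tau)$ has none. By induction, $(j,\tau)$ has $(\mathsf X,j)$-type $\tau$.

*Claim. If $(j,\tau)$ is $U$-branching, then $(\{\tau\},\{\tau\})$ is witnessed.*

We use induction on $j$. A $U$-branching world has a successor, so $j\geq1$. Put $c:=c(\tau)$. If $|c|\ge d$, then $\pi(c,c)\in U$, so $(c,c)$ is witnessed. Otherwise some $(j-1,\rho)$ with $\rho\in c$ is $U$-branching. Then $(\{\rho\},\{\rho\})$ and $(\{\rho\},c\setminus\{\rho\})$ are witnessed, and hence so is $(\{\rho\},c)$. In either case some $\theta$ witnesses $(a',c)$ with $\emptyset\ne a'\subseteq c$. Then $\Diamond\theta$ witnesses $(\{\tau\},\{\tau\})$, which proves the claim.

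Finally, let $s\in P$ and $t\in Q$ have type sets $a,b\subseteq T_k$. The teams $\{k\}\times a$ and $\{k\}\times b$ on $M$ belong to $P$ and $Q$. If $a\cap b=\emptyset$ or $\pi(a,b)\in U$, then $(a,b)$ is witnessed. Otherwise $(k,\tau)$ is $U$-branching for every $\tau\in a\cap b$. Then every $(\{\tau\},\{\rho\})$ with $\tau\in a$ and $\rho\in b$ is witnessed, and by unions so is $(a,b)$. Hence $(s,t)\in D_L$. ∎

For example, add to $\mathrm{BSML}^\sqcup$ an atom that is supported when $p$ is constant in the team and whose negation is supported otherwise. Then $U=\Pi\setminus\{(1,1,1)\}$ and $d=2$. So a pair is definable iff, on finite models, every $w$ with $\{w\}\in P\cap Q$ reaches a world with at least two successors.

### 2.5 Failure Without Regularity

One might hope that expressive power and disagreement determine every extension of BSML. They do not, even among weakly regular logics.

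**Theorem 2.15.** *There are continuum many extensions of BSML that contain all ground-incompatible pairs, and hence express every property, and that all have the same disagreement relation. The same holds for propositional logics.*

*Proof.* Let $\mathcal G$ be a class of finite simple graphs that contains $K_2$ and contains every graph with a homomorphism to one of its members. Call $P$ *marked* if for some level $\ell$ there is $G\in\mathcal G$ with vertex set $T_\ell$ such that $[s]_\ell$ includes an edge of $G$ for every $s\in P$. Let $L_{\mathcal G}$ consist of the pairs $(P,Q)$ such that
$$P\text{ is marked},\quad\text{or } Q\text{ is marked},\quad\text{or }\ \mathrm{gr}\,P\wedge\mathrm{gr}\,Q\vDash\Diamond\top .$$
In the propositional setting, replace $\Diamond\top$ by $\bot$.

We check that this is a logic. It contains all ground-incompatible pairs and is closed under $\neg$. If $P$ is marked, so are $P\cap P'$ and $P\otimes P'$. The third condition is preserved by $\wedge$, $\vee$ and substitutions, and it holds for every $\Diamond\phi$. A substitution $\sigma$ induces a map $T_{\ell'}\to T_\ell$ for a suitable $\ell'$. If $G$ marks $P$, its pullback along this map has a homomorphism to $G$ and marks $\sigma P$.

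A team belongs to some marked property iff it has two different types at some level, because $K_2\in\mathcal G$. Also $(P,\top)\in L_{\mathcal G}$ for every marked $P$. So the disagreement relation does not depend on $\mathcal G$.

Let $G$ be a graph with an edge. Identify its vertices with distinct $(\mathsf X,0)$-types, realized by worlds $w_x$ without successors. Let $P_G$ consist of the teams whose type set is an edge of $G$. The property $\top$ is not marked, and the pair $(P_G,\top)$ fails the third condition. So $(P_G,\top)\in L_{\mathcal G}$ iff $P_G$ is marked.

If $G\in\mathcal G$, then $G$ with isolated vertices added marks $P_G$. Conversely, if $H$ marks $P_G$ at level $\ell$, then sending $x$ to the $\ell$-type of $w_x$ is a homomorphism $G\to H$. Thus $(P_G,\top)\in L_{\mathcal G}$ iff $G\in\mathcal G$, and distinct classes give distinct logics.

By Erdős [8], there is a sequence of graphs in which both the chromatic number and the odd girth strictly increase. None of them maps homomorphically to another. The nonempty subsets of this sequence therefore generate continuum many classes $\mathcal G$. ∎

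### 2.6 Logics with the Empty Team Property

By Lemma 2.7, a modal logic without $\Omega$ has the empty team property. Such a logic restricts where a formula and its negation can both fail. Put
$$\Lambda_L:=\{\alpha\mid(\bot,\alpha)\in L\},$$
and call $(P,Q)$ *$\Lambda$-exhaustive* if $\mathrm{sg}\,P\vee\mathrm{sg}\,Q\in\Lambda$.

**Lemma 2.16.** *The set $\Lambda_L$ is a normal modal logic. In the propositional setting, it consists of the tautologies or of all classical formulas. If $L$ has the empty team property, every pair in $L$ is $\Lambda_L$-exhaustive.*

*Proof.* The set contains all validities and is closed under substitution. The remaining closure conditions follow from
$$(\bot,\alpha)\wedge\neg\beta=(\bot,\alpha\vee\beta),\qquad(\bot,\alpha)\vee(\bot,\beta)=(\bot,\alpha\wedge\beta),\qquad\Diamond(\bot,\alpha)=(\bot,\Box\alpha).$$
Let $(P,Q)\in L$ have level $\ell$, and let $\tau$ be an $\ell$-type whose singletons lie in neither $P$ nor $Q$. Then $P\cap\chi_\tau=Q\cap\chi_\tau=\bot$, so
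$$((P,Q)\wedge\chi_\tau)\vee\neg\chi_\tau=(\neg\chi_\tau,\bot).$$
Hence $\neg\chi_\tau\in\Lambda_L$. The conjunction of these formulas is equivalent to $\mathrm{sg}\,P\vee\mathrm{sg}\,Q$. ∎

**Theorem 2.17 (Bicompleteness with the empty team property).** *Let $L$ be a modal or propositional logic with the empty team property.*

1. *If all its pairs are ground-incompatible, then $L$ is relatively bicomplete for ground-incompatible $\Lambda_L$-exhaustive pairs. Every normal modal logic is $\Lambda_L$ for some such $L$.*
2. *If $L$ is closed under $\sqcup$, then it is relatively bicomplete for $D_L$-incompatible $\Lambda_L$-exhaustive pairs.*

*Proof.* The conditions are necessary by Lemma 2.16. Let $P,Q\in L^+$ satisfy them.

(1) Put $\alpha:=\mathrm{gr}\,P$ and $\beta:=\mathrm{gr}\,Q$. Then $\alpha\vee\beta\in\Lambda_L$ and $\alpha\wedge\beta$ is unsatisfiable. So $L$ contains $(\bot,\alpha\vee\beta)\vee\alpha=(\alpha,\beta)$. By Lemma 2.6(2), it contains $(P,\neg\alpha)\vee\neg\alpha=(P\otimes\neg\alpha,\bot)$, and likewise $(Q\otimes\neg\beta,\bot)$. We have $\alpha\cap(P\otimes\neg\alpha)=P$ and $\beta\cap(Q\otimes\neg\beta)=Q$. Lemma 2.8 now gives $(P,Q)\in L$.

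Given a normal modal logic $\Lambda$, take the pairs $(\alpha,\beta)$ with $\alpha\wedge\beta$ unsatisfiable and $\alpha\vee\beta\in\Lambda$. They are closed under $\neg,\wedge,\vee$ and substitutions. They are closed under $\Diamond$ because $\Box(\alpha\vee\beta)\vDash\Diamond\alpha\vee\Box\beta$. The resulting logic has $\Lambda_L=\Lambda$.

(2) To each $\phi=(A,B)$ associate the clopen set
$$\phi^*:=(A\times\{+\})\cup((\mathcal T\setminus B)\times\{-\})$$
of the compact space $\mathcal T\times\{+,-\}$. This set determines $\phi$. Moreover, $(\phi\sqcup\psi)^*=\phi^*\cup\psi^*$ and $(\neg(\neg\phi\sqcup\neg\psi))^*=\phi^*\cap\psi^*$.

The set $K:=(P,Q)^*$ contains $(\emptyset,+)$ and omits $(\emptyset,-)$. It suffices to find, for $x\in K$ and $y\notin K$, some $\phi\in L$ with $x\in\phi^*$ and $y\notin\phi^*$. For then, by compactness, each $x\in K$ lies in a finite intersection of such sets that is contained in $K$. Finitely many of these intersections cover $K$.

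If both signs are $+$, use a pair with first component $P$. If both are $-$, use a pair with second component $Q$. If $x=(s,+)$ and $y=(t,-)$, then $s\in P$ and $t\in Q$, and we use $(s,t)\in D_L$.

In the last case, $x=(t,-)$ and $y=(s,+)$. Then $t\notin Q$ and $s\notin P$, so both teams are nonempty. If some classical $\alpha$ is true at a world of $t$ and false at a world of $s$, use $\alpha$. Otherwise $s$ and $t$ are equivalent to one singleton $\{w\}$, and $w$ falsifies $\mathrm{sg}\,P\vee\mathrm{sg}\,Q$. Use $(\bot,\mathrm{sg}\,P\vee\mathrm{sg}\,Q)$. ∎

A nontrivial $\Lambda_L$ already occurs in a familiar logic. Let MDL be the least logic containing the dependence atoms, whose negations are supported only by $\emptyset$. This is modal dependence logic with classical arguments, the dual negation and the modalities of BSML.

**Corollary 2.18 (Bicompleteness of MDL).** *MDL is relatively bicomplete for the ground-incompatible pairs $(P,Q)$ such that $P\cup Q$ contains every singleton on every model in which each world has at most one successor.*

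*Proof.* MDL has the empty team property and only ground-incompatible pairs. Applying $\Diamond$ to the negated constancy atom for $p$ gives $(\bot,\Box p\vee\Box\neg p)$. The formula $\Box p\vee\Box\neg p$ axiomatizes the logic of the frames in question (it is equivalent to the Sahlqvist formula $\Diamond p\to\Box p$; see [5]). So $\Lambda_{\mathrm{MDL}}$ includes this logic.

Conversely, on such frames every singleton supports each formula or its negation. This follows by induction, using for $\Diamond$ that $R[w]$ is empty or a singleton. So every member of $\Lambda_{\mathrm{MDL}}$ is valid on these frames. Apply Theorem 2.17(1). ∎

## 3 Burgess Theorems for Propositional Team Logics

In this section, we list the incompatibility notions of all propositional logics with $\sqcup$ (Section 3.1) and solve the open problem from [3] (Section 3.2).

### 3.1 Logics with the Global Disjunction

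A propositional pair $(P,Q)$ is *$U$-incompatible* if all intersecting finite teams $s\in P$ and $t\in Q$ have $\pi(s,t)\in U$. It is *exhaustive* if every singleton is in $P\cup Q$. For $1\le k\le\infty$, put $U_k:=\{(m,n,u)\in\Pi\mid\max(m,n)\ge k\}$.

**Theorem 3.1 (Classification of propositional logics).** *Every propositional logic closed under $\sqcup$ is relatively bicomplete for one of the following:*

1. *the $U$-incompatible pairs, for some profile set $U$;*
2. *the exhaustive $U_k$-incompatible pairs, for some $1\le k\le\infty$.*

*The list is countable, and every entry occurs. The logics that also contain $\mathrm{NE}$ correspond bijectively to the profile sets, and each is bicomplete for its entry in (1).*

*Proof.* First, $U_L$-incompatibility coincides with $D_L$-incompatibility. One direction is immediate. For the other, let $(P,Q)$ be $U_L$-incompatible of level $(\mathsf X,0)$, and take $s\in P$ and $t\in Q$. Let $\sigma$ send the variables outside $\mathsf X$ to $\bot$ and fix the others. Then $s^\sigma\in P$ and $t^\sigma\in Q$ are finite. They are $D_L$-related by (D2) if they are disjoint, and by Lemma 2.13 otherwise. So $(s,t)\in D_L$ by (D4).

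If $\Omega\in L$, Theorem 2.9 gives (1). Otherwise $L$ has the empty team property by Lemma 2.7, and $\Lambda_L$ consists of the tautologies. By Theorem 2.17(2), $L$ is then relatively bicomplete for exhaustive $U_L$-incompatible pairs.

In this case $U_L$ is some $U_k$. If it is empty, it is $U_\infty$. Otherwise choose $(m,n,u)\in U_L$ with $k:=\max(m,n)$ least. Let it be realized by $s\in P$ and $t\in Q$, with $(P,Q)\in L$ and $w\in s\cap t$. Since $\{w\}\in P\cup Q$, either $(1,n,n)$ or $(m,1,m)$ is in $U_L$. Hence $(1,k,k)\in U_L$, and so $U_L=U_k$.

For any profile set $U$, the $U$-incompatible pairs form a logic containing $\mathrm{NE}$ and closed under $\sqcup$. This follows from the monotonicity of profiles, as in Theorem 2.14. If $s,t\subseteq 2^{\mathsf X}$ have profile in $U$, the logic contains the pair $(\{s\},\{t\})$ of level $(\mathsf X,0)$. So it has $U_L=U$. Every logic with $\mathrm{NE}$ and $\sqcup$ contains $\Omega$ and expresses all properties, which gives the bijection.

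For (2), take the exhaustive $U_k$-incompatible pairs with $\emptyset$ in both components. These also form a logic closed under $\sqcup$. For finite $k$ it contains $(\{s\mid|s|\le1\},\{\emptyset,t\})$, where the teams are subsets of $2^{\mathsf X}$ and $|t|=k$. So it has $U_L=U_k$.

Finally, every profile set has finitely many minimal elements by Dickson's lemma, so the list is countable. ∎

The propositional fragment of $\mathrm{BSML}^\sqcup$ has $U=\emptyset$, and the logic for all pairs in [3] has $U=\Pi$. These are the two ends of list (1). Lemma 2.13 also has a consequence for logics without $\sqcup$.

**Corollary 3.2.** *If no nonempty team supports any formula $\phi\wedge\neg\phi$ of a propositional logic, then all pairs of the logic are ground-incompatible.*

*Proof.* A pair that is not ground-incompatible yields intersecting finite teams in its two components, and hence some $(m,n,u)\in U_L$. Then $(u,u,u)\in U_L$. So some nonempty team lies in both components of a pair in $L$. ∎

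### 3.2 The Variant of Hawke and Steinert-Threlkeld's Logic

Let $\mathrm{HS}'$ be the variant described in [3, Section 3.2]. It is built from variables and $\bot$ using the connectives $\neg,\wedge,\vee$ of Definition 2.2 and the epistemic modal
$$\blacklozenge(P,Q):=\big(\mathcal T\setminus Q,\ \{s\mid\text{every nonempty subteam of }s\text{ is in }Q\}\big).$$
As the next theorem shows, it neither contains $\Omega$ nor has the empty team property. It therefore needs a separate argument.

**Theorem 3.3 (Bicompleteness of $\mathrm{HS}'$).** *$\mathrm{HS}'$ is bicomplete for the pairs $(P,Q)$ such that*

- **(H1)** *no singleton is in $P\cap Q$; and*
- **(H2)** *if $\emptyset\in P\cap Q$, then every singleton is in $P\cup Q$.*

*Proof.* Variables, $\bot$ and all formulas $\blacklozenge\phi$ have each singleton in exactly one component. Negation preserves both conditions.

Consider a disjunction $(P\otimes P',Q\cap Q')$. A singleton in $P\otimes P'$ is in $P$ or in $P'$, so (H1) is preserved. If both components contain $\emptyset$, then so do $P,P',Q,Q'$. In that case a singleton outside $P\otimes P'$ is outside $P\cup P'$, and so it is in $Q\cap Q'$. Hence (H2) is preserved. Conjunction is dual.

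For the converse, fix a level $\ell$. All properties below have this level. Let $O$ consist of the teams with exactly one $\ell$-type, and let $S$ be its complement, so that $\emptyset\in S$.

*Step 1. For every property $P$, we have $(P,\neg\mathrm{sg}\,P)\in\mathrm{HS}'$.*

The expressible properties are closed under intersection, and under complement by means of $\blacklozenge\neg$. They include each $\neg\chi_\tau$, which says that $\tau\notin[s]_\ell$. So every property is expressible.

Apply $\blacklozenge$ to a pair with second component $\mathcal T\setminus P$. We get $(P,N)$, where $N$ consists of the teams with no nonempty subteam in $P$. Now $N\subseteq\neg\mathrm{sg}\,P$, and $N$ contains $\emptyset$ and every team in $O\cap\neg\mathrm{sg}\,P$. So the conjunction of $|T_\ell|$ copies of $(P,N)$ is $(P,\neg\mathrm{sg}\,P)$.

*Step 2. If each singleton is in exactly one of $P$ and $Q$, then $(P,Q)\in\mathrm{HS}'$.*

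For classical $\beta$, put $S_\beta:=S\otimes\beta=S\cup(O\cap\beta)$. Let $\alpha:=\mathrm{sg}\,P$. By Step 1, $\mathrm{HS}'$ contains $(S,\top)$ and $(S_{\neg\alpha},\alpha)$. It therefore contains
$$(S,\top)\vee\neg(S_{\neg\alpha},\alpha)=(S_\alpha,S_{\neg\alpha}).$$
Step 1 also gives $(P\cup O,\bot)$ and $(Q\cup O,\bot)$. We have $S_\alpha\cap(P\cup O)=P$ and $S_{\neg\alpha}\cap(Q\cup O)=Q$. So Lemma 2.8 yields $(P,Q)$.

*Step 3. Every pair satisfying (H1) and (H2) is in $\mathrm{HS}'$.*

If $\emptyset\in P\cap Q$, this is Step 2. Otherwise we may assume by symmetry that $\emptyset\notin P$. Put $P_1:=P\cup(O\setminus Q)$. By (H1) and Step 2, $(P_1,Q)\in\mathrm{HS}'$. By Step 1, $\mathrm{HS}'$ also contains $(P,\neg\mathrm{sg}\,P)\vee\top=(P\otimes\top,\bot)$.

A team in $O\cap(P\otimes\top)$ has a subteam in $P$. This subteam is nonempty, so it has the same type set, and the team itself is in $P$. Hence $P_1\cap(P\otimes\top)=P$, and
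$$(P,Q)=(P_1,Q)\wedge(P\otimes\top,\bot).\qquad∎$$

## 4 Concluding Remarks

In a regular extension of BSML, the behaviour of negation is fixed by the expressive power of the logic and by which teams can disagree. For expressively complete extensions, regularity is also necessary for a description of this kind. Without it, the definable pairs can encode arbitrary homomorphism conditions on graphs.

The results also refine Anttila's comparison of propositional and first-order dependence logic. In the former, every singleton supports a formula or its negation, and in the latter there is no such requirement. Modal dependence logic lies between them, imposing the requirement exactly on the frames without branching.

We have not classified the irregular logics, or the regular logics without $\Omega$ that fall outside Theorem 2.17. The latter include the propositional fragment of BSML, which is treated directly in [3]. It would also be interesting to know whether profiles describe the possible dual negations in first-order team semantics.
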